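\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\OPT}{\mathit{OPT}}

\title{A Short Proof of the IID Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abolhassani, Ehsani, Esfandiari, Hajiaghayi, Kleinberg and Lucier [\textit{STOC 2017}] gave a $0.738$-approximation algorithm for the prophet inequality with $n$ iid distributions, for all sufficiently large $n$. Later work reached the optimal factor $\beta\approx0.745$.

We prove the factor $\beta$ in half a page, for every $n$ and every distribution. The proof cuts the unit interval into $n$ pieces and shows that each item pays for its own piece. It uses no limit in $n$, no Poisson approximation, no recurrence and no differential equation.

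An equally short argument gives the factor $\beta\frac{m}{m+1}$ for non-iid items in random order, provided every distribution occurs at least $m$ times.
\end{abstract}

\section{Introduction}

A seller who meets customers one at a time must answer each of them before seeing the next. The \emph{prophet inequality} measures what this costs. There are $n$ items with independent nonnegative values $X_1,\ldots,X_n$, drawn from known distributions. An algorithm sees the values in turn and may accept one of them, but only at the moment it appears. We write $\ALG$ for the accepted value, or $0$ if there is none, and $\OPT=\max_i X_i$. The algorithm is an \emph{$\alpha$-approximation} if $\E[\ALG]\geq\alpha\,\E[\OPT]$.

The subject goes back to Krengel and Sucheston~\cite{KS77}. For arbitrary distributions in the worst order, the best factor is $1/2$. Hill and Kertz~\cite{HK82} studied iid values and proved the factor $1-1/e$. Kertz~\cite{Kertz86} showed that no factor above $\beta\approx0.745$ can hold for all large $n$, where
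\begin{equation}\label{eq:kertz}
\beta=\frac1{1+D}\qquad\text{and $D>0$ solves}\qquad\int_0^1\frac{dy}{D+y-y\ln y}=1 .
\end{equation}
The main theorem of Abolhassani et al.~\cite{AEEHKL17} states that there is a constant $n_0$ such that every instance with $n\geq n_0$ iid items has a $0.738$-approximation algorithm. Independently, Correa, Foncea, Hoeksma, Oosterwijk and Vredeveld~\cite{CFHOV21} obtained $\beta$ for every $n$.

Several simpler proofs have appeared since. Our point of comparison is the proof of Liu, Paes Leme, P\'al, Schneider and Sivan~\cite{LPPSS21}, which is the simplest we know that covers every $n$. It first treats smoothed variables that are nonzero with probability at most $\epsilon$. These receive random arrival times, thresholds that follow the solution of Kertz's differential equation, and a further coin that damps acceptance. A general iid instance is then perturbed and split into many such variables, and $\epsilon$ is sent to zero. In this paper we work with the $n$ given items directly, and these steps disappear.

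\subsection{Our Contribution}

Our main contribution is a short proof of the following known theorem. It contains the main theorem of~\cite{AEEHKL17}, with $n_0=1$.

\begin{theorem}\label{intro:iid}
For every $n\geq1$, every instance with $n$ iid items has a $\beta$-approximation threshold algorithm. Moreover, $\beta>20/27>0.74$.
\end{theorem}

The ingredients have earlier sources. From~\cite{AEEHKL17} we take two ideas: specifying the thresholds through the probabilities of reaching the items, and comparing $\Pr[\ALG>x]$ with $\Pr[\OPT>x]$ for each $x$. The function integrated in~\eqref{eq:kertz} is Kertz's. Making the probability of reaching an item proportional to the share of the prophet's value that it must collect is the principle behind~\cite{CFHOV21} and~\cite{LPPSS21}.

What we add is an exact inequality for a single item, Inequality~\eqref{eq:item} below. It does the work of the error estimates in~\cite{AEEHKL17}, of the comparison between a recurrence and a differential equation in~\cite{CFHOV21}, and of the passage to small variables in~\cite{LPPSS21}. Apart from this inequality, the proof consists of a telescoping product and one elementary integral. The numerical bound on $\beta$ is one application of the trapezoid rule.

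Abolhassani et al.\ also extend their theorem to \emph{$m$-frequent} instances, in which every distribution occurs at least $m$ times. They obtain $0.738$ in the best order when $m$ is a large constant, and in random order when $m$ is a large multiple of $\log n$. The next theorem implies both results.

\begin{theorem}\label{intro:frequent}
Every $m$-frequent instance has a $\beta\frac m{m+1}$-approximation algorithm, both in random order and in the best order. This factor exceeds $0.738$ when $m\geq270$.
\end{theorem}

Thus $m\geq1/\epsilon$ suffices for the factor $\beta-\epsilon$. Liu et al.~\cite{LPPSS21} obtain this factor for $m=\tilde\Omega(\epsilon^{-2})$. The proofs of our two theorems are independent of each other, and neither relies on an earlier prophet inequality.

\subsection{Applications in Mechanism Design}

A threshold can be read as a take-it-or-leave-it price, a connection developed by Hajiaghayi, Kleinberg and Sandholm~\cite{HKS07} and by Chawla, Hartline, Malec and Sivan~\cite{CHMS10}. Theorem~\ref{intro:iid} therefore gives prices that collect a $\beta$ fraction of the optimal welfare from $n$ iid buyers of one good. The prices are fixed in advance, at quantiles that depend only on $n$. Theorem~\ref{intro:frequent} gives randomized prices that collect a $\beta\frac m{m+1}$ fraction when the buyers arrive in random order and there are at least $m$ of each type.

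\subsection{Other Related Work}

Singla~\cite{Singla18} derives $\beta$ for large $n$ using thresholds that depend on random arrival times, a device introduced by Ehsani, Hajiaghayi, Kesselheim and Singla~\cite{EHKS18}. Harb~\cite{Harb25} gives a derivation by Poisson approximation, presented for $n\to\infty$. Peng and Tang~\cite{PT22,PT26} recover $\beta$ within their frameworks for designing arrival time distributions, where one must construct these distributions and verify that each has total mass at most one.

For general independent values in random order, Esfandiari, Hajiaghayi, Liaghat and Monemizadeh~\cite{EHLM17} obtained $1-1/e$. Correa, Saona and Ziliotto~\cite{CSZ21} improved this to $0.669$ and showed that no algorithm exceeds $\sqrt3-1<\beta$. For general independent values in the best order, Peng and Tang~\cite{PT26} recently obtained about $0.7389$ analytically, and $0.745$ with computer assistance.

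\section{IID Distributions}\label{sec:iid}

In this section $X_1,\ldots,X_n$ are iid with distribution function $F$. It is convenient to state thresholds in terms of quantiles. If $F$ is continuous, the \emph{quantile} of item $i$ is $U_i=F(X_i)$. In general, the algorithm draws $U_i$ uniformly from $[F(X_i-),F(X_i)]$, which amounts to breaking ties at random. The $U_i$ are independent and uniform on $[0,1]$, and for each $x$ the events $X_i>x$ and $U_i>F(x)$ agree almost surely.

The following lemma locates the constant $\beta$. Its proof is in Appendix~\ref{app:constant}.

\begin{lemma}\label{lem:constant}
Equation~\eqref{eq:kertz} has a unique solution $D>0$, and $D<0.35$. Hence $\beta>20/27$.
\end{lemma}

Let $w(y)=D+y-y\ln y$ on $[0,1]$, with $w(0)=D$. This function is positive and increasing, and we use only three further facts about it:
\begin{equation}\label{eq:w}
w'(y)=-\ln y,\qquad w(1)=\frac1\beta,\qquad\int_0^1\frac{dy}{w(y)}=1 .
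\end{equation}
Algorithm~\ref{alg:iid} cuts $[0,1]$ into $n$ pieces of equal mass under the density $1/w$, one piece for each item.

\begin{algorithm}[ht]
\caption{}\label{alg:iid}
\textbf{Input:} $n$ iid items.
\begin{algorithmic}[1]
\STATE Choose $1=y_0>y_1>\cdots>y_n=0$ so that $\int_{y_i}^{y_{i-1}}dy/w(y)=1/n$ for every $i$.
\STATE Set $p_i=w(y_i)/w(y_{i-1})$.
\STATE Accept the first item $i$ with $U_i>p_i$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:iid}
For every $n\geq1$ and $x\geq0$, Algorithm~\ref{alg:iid} satisfies $\Pr[\ALG>x]\geq\beta\Pr[\OPT>x]$.
\end{theorem}

The idea is to write the prophet's probability as an integral over $[0,1]$ and to show that item $i$ alone collects $\beta$ times the part of this integral that lies over its piece.

\begin{proof}
Let $P=F(x)^n$ and $\mu(y)=\min\{-\ln y,\,-\ln P\}$, where $-\ln0=\infty$. Then
\begin{equation}\label{eq:prophet}
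\int_0^1\mu(y)\,dy=-P\ln P-\int_P^1\ln y\,dy=1-P=\Pr[\OPT>x].
\end{equation}
Fix an item $i$. The algorithm reaches it with probability $p_1\cdots p_{i-1}=\beta\,w(y_{i-1})$. For $y\in[y_i,y_{i-1}]$ define
\[
u(y)=\exp\Big(-\int_y^{y_{i-1}}\frac{\mu(t)}{w(t)}\,dt\Big),\qquad\text{so that}\qquad u'=\frac{u\mu}{w}\quad\text{and}\quad u(y_{i-1})=1 .
\]
Each of the two terms in the definition of $\mu$ gives a lower bound on $u$:
\begin{enumerate}
\item[i.] Since $\mu\leq w'$, we have $u(y)\geq w(y)/w(y_{i-1})$. In particular, $u(y_i)\geq p_i$.
\item[ii.] Since $\mu\leq-n\ln F(x)$ and the piece has mass $1/n$, we have $u(y_i)\geq F(x)$.
\end{enumerate}
Therefore
\begin{align}
\Pr[\text{item $i$ is accepted and }X_i>x]
&=\beta\,w(y_{i-1})\big(1-\max\{p_i,F(x)\}\big)\nonumber\\
&\geq\beta\,w(y_{i-1})\big(1-u(y_i)\big)&&\text{by i and ii}\nonumber\\
&=\beta\int_{y_i}^{y_{i-1}}\frac{w(y_{i-1})\,u(y)}{w(y)}\,\mu(y)\,dy\nonumber\\
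&\geq\beta\int_{y_i}^{y_{i-1}}\mu(y)\,dy&&\text{by i.}\label{eq:item}
\end{align}
Summing over $i$ and using~\eqref{eq:prophet} completes the proof.
\end{proof}

Integrating Theorem~\ref{thm:iid} over $x\geq0$ gives $\E[\ALG]\geq\beta\,\E[\OPT]$. Together with Lemma~\ref{lem:constant}, this proves Theorem~\ref{intro:iid}.

\section{Non IID Distributions}\label{sec:frequent}

We now let item $j$ have its own distribution function $F_j$, and we define its quantile $U_j$ from $F_j$ as before. The following notion is from~\cite{AEEHKL17}.

\begin{definition}
An instance is \emph{$m$-frequent} if every distribution in the list $F_1,\ldots,F_n$ appears there at least $m$ times.
\end{definition}

Our thresholds will be quantiles of $\OPT$. For $y\in(0,1)$, let $\theta(y)$ be the smallest $\theta$ with $\prod_jF_j(\theta)\geq y$. Put
\[
f_j(y)=(1-\rho)\,F_j(\theta(y)-)+\rho\,F_j(\theta(y)),
\]
where $\rho\in[0,1]$ is the smallest number for which $\prod_jf_j(y)=y$. It exists by continuity in $\rho$. For continuous distributions we simply have $f_j(y)=F_j(\theta(y))$.

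Items with the same distribution have the same $f_j$. Also, $F_j(x)\geq f_j(y)$ for all $j$ when $x\geq\theta(y)$, and $F_j(x)\leq f_j(y)$ for all $j$ otherwise. Hence
\begin{equation}\label{eq:product}
\prod_j\max\{f_j(y),F_j(x)\}=\max\big\{y,\Pr[\OPT\leq x]\big\}.
\end{equation}

Algorithm~\ref{alg:frequent} uses the density $1/w$ to draw random labels instead of cutting pieces. Up to a change of variable, it is the time-based policy of~\cite{LPPSS21} without the damping coin. The difference lies in the analysis, where Jensen's inequality removes the need for small variables. A similar geometric mean bound on the probability of reaching an item appears in~\cite{CSZ21}.

\begin{algorithm}[ht]
\caption{}\label{alg:frequent}
\textbf{Input:} $n$ items arriving in uniformly random order.
\begin{algorithmic}[1]
\STATE Draw $n$ independent labels from the density $1/w$ on $(0,1)$.
\STATE Give the $i$-th largest label to the $i$-th arriving item. Let $Y_j$ be the label of item $j$.
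\STATE Accept the first arriving item $j$ with $U_j>f_j(Y_j)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:frequent}
On an $m$-frequent instance, Algorithm~\ref{alg:frequent} satisfies $\Pr[\ALG>x]\geq\beta\frac m{m+1}\Pr[\OPT>x]$ for every $x\geq0$.
\end{theorem}

\begin{proof}
Because the order is uniformly random, $Y_1,\ldots,Y_n$ are iid with density $1/w$ and are independent of the quantiles. Condition on $Y_j=y$. Another item $l$ blocks $j$ if $Y_l>y$ and $U_l>f_l(Y_l)$. Let $Z_l=f_l(Y_l)$ if $Y_l>y$, and $Z_l=1$ otherwise. Then $l$ fails to block $j$ with probability $\E[Z_l]$, which is at least $\exp\E[\ln Z_l]$ by Jensen's inequality. So item $j$ is reached with probability at least
\[
\prod_{l\neq j}\exp\Big(\int_y^1\frac{\ln f_l(t)}{w(t)}\,dt\Big)\geq\exp\Big(\int_y^1\frac{\ln t}{w(t)}\,dt\Big)=\beta\,w(y).
\]
Here we included the factor for $l=j$, which is at most $1$, and then used~\eqref{eq:w}. The factor $w(y)$ cancels the density of $Y_j$. Writing $g_j(y)=\max\{f_j(y),F_j(x)\}$, we get
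\begin{equation}\label{eq:sum}
\Pr[\ALG>x]\geq\beta\int_0^1\sum_j\big(1-g_j(y)\big)\,dy .
\end{equation}

Let $S$ contain one item of each distribution, and let $n_j\geq m$ be the number of items distributed as item $j$. By the union bound and Bernoulli's inequality,
\[
1-\prod_{j=1}^ng_j^{1/m}=1-\prod_{j\in S}g_j^{n_j/m}\leq\sum_{j\in S}\big(1-g_j^{n_j/m}\big)\leq\sum_{j\in S}\frac{n_j}m(1-g_j)=\frac1m\sum_{j=1}^n(1-g_j).
\]
Let $P=\Pr[\OPT\leq x]$. Combining this inequality with~\eqref{eq:product} and~\eqref{eq:sum} gives
\[
\Pr[\ALG>x]\geq\beta m\int_0^1\big(1-\max\{y,P\}^{1/m}\big)\,dy=\beta\,\frac m{m+1}\big(1-P^{1+1/m}\big)\geq\beta\,\frac m{m+1}(1-P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:frequent}]
For random order, integrate Theorem~\ref{thm:frequent} over $x$. Some fixed order does at least as well as the average over all orders, which gives the claim for the best order. Finally, for $m\geq270$, Lemma~\ref{lem:constant} gives $\beta\frac m{m+1}>\frac{20}{27}\cdot\frac{270}{271}=\frac{200}{271}>0.738$.
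\end{proof}

\section{Conclusions and Open Problems}

The threshold scheme of Abolhassani et al.\ attains the optimal iid factor for every $n$ once the probability of reaching item $i$ is set to $\beta\,w(y_{i-1})$. With this choice, the analysis reduces to one inequality per item. The same function $w$ handles frequent instances at a relative loss of $1/(m+1)$.

Two questions remain. In random order some loss is unavoidable for $m=1$~\cite{CSZ21}, but we do not know whether a loss of order $1/m$ is necessary for large $m$. In the best order, it is open whether $\beta$ can be attained with no assumption on the frequencies. The bound in~\cite{PT26} is within $0.0005$ of it.

\begin{thebibliography}{99}

\bibitem{AEEHKL17}
M.~Abolhassani, S.~Ehsani, H.~Esfandiari, M.~Hajiaghayi, R.~Kleinberg, and B.~Lucier.
Beating $1-1/e$ for ordered prophets. In \emph{STOC}, 2017. arXiv:1704.05836.

\bibitem{CHMS10}
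S.~Chawla, J.~Hartline, D.~Malec, and B.~Sivan.
Multi-parameter mechanism design and sequential posted pricing. In \emph{STOC}, 2010.

\bibitem{CFHOV21}
J.~Correa, P.~Foncea, R.~Hoeksma, T.~Oosterwijk, and T.~Vredeveld.
Posted price mechanisms and optimal threshold strategies for random arrivals. \emph{Mathematics of Operations Research}, 46(4), 2021. Preliminary version in \emph{EC}, 2017.

\bibitem{CSZ21}
J.~Correa, R.~Saona, and B.~Ziliotto.
Prophet secretary through blind strategies. \emph{Mathematical Programming}, 190, 2021.

\bibitem{EHKS18}
S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim, and S.~Singla.
Prophet secretary for combinatorial auctions and matroids. In \emph{SODA}, 2018.

\bibitem{EHLM17}
H.~Esfandiari, M.~Hajiaghayi, V.~Liaghat, and M.~Monemizadeh.
Prophet secretary. \emph{SIAM Journal on Discrete Mathematics}, 31(3), 2017.

\bibitem{HKS07}
M.~Hajiaghayi, R.~Kleinberg, and T.~Sandholm.
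Automated online mechanism design and prophet inequalities. In \emph{AAAI}, 2007.

\bibitem{Harb25}
E.~Harb.
New prophet inequalities via Poissonization and sharding. In \emph{SODA}, 2025. arXiv:2307.00971.

\bibitem{HK82}
T.~P. Hill and R.~P. Kertz.
Comparisons of stop rule and supremum expectations of i.i.d.\ random variables. \emph{The Annals of Probability}, 10(2):336--345, 1982.

\bibitem{Kertz86}
R.~P. Kertz.
Stop rule and supremum expectations of i.i.d.\ random variables: a complete comparison by conjugate duality. \emph{Journal of Multivariate Analysis}, 19:88--112, 1986.

\bibitem{KS77}
U.~Krengel and L.~Sucheston.
Semiamarts and finite values. \emph{Bulletin of the American Mathematical Society}, 83(4):745--747, 1977.

\bibitem{LPPSS21}
A.~Liu, R.~Paes Leme, M.~P\'al, J.~Schneider, and B.~Sivan.
Variable decomposition for prophet inequalities and optimal ordering. In \emph{EC}, 2021. arXiv:2004.10163.

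\bibitem{PT22}
B.~Peng and Z.~G. Tang.
Order selection prophet inequality: from threshold optimization to arrival time design. In \emph{FOCS}, 2022. arXiv:2204.01425.

\bibitem{PT26}
B.~Peng and Z.~G. Tang.
Order-selection prophet inequality (almost) goes i.i.d. arXiv:2610.34892, 2026.

\bibitem{Singla18}
S.~Singla.
\emph{Combinatorial Optimization Under Uncertainty: Probing and Stopping-Time Algorithms}. PhD thesis, Carnegie Mellon University, 2018.

\end{thebibliography}

\appendix
\section{Appendix: Proof of Lemma~\ref{lem:constant}}\label{app:constant}

\begin{proof}
The function $I(d)=\int_0^1dy/(d+y-y\ln y)$ is continuous and strictly decreasing for $d>0$. Since $\int_0^1(y-y\ln y)\,dy=3/4$, Jensen's inequality gives $I(1/4)\geq1$. It remains to show that $I(0.35)<1$.

For $d=0.35$ the integrand is the reciprocal of a positive concave function. It is therefore convex, and the trapezoid rule overestimates its integral. At the points $y=(k/10)^2$ the integrand is at most the following numbers $c_k$:
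\[
\begin{array}{c|ccccccccccc}
k&0&1&2&3&4&5&6&7&8&9&10\\\hline
c_k&2.858&2.463&1.928&1.523&1.246&1.057&0.928&0.841&0.784&0.752&0.741
\end{array}
\]
Hence
\[
I(0.35)\leq\frac{c_0}{200}+\sum_{k=1}^9\frac{k\,c_k}{50}+\frac{19\,c_{10}}{200}=0.997725<1.\qedhere
\]
\end{proof}

\end{document}
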